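\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\lap}{\operatorname{lap}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title{Disconnected isentropes of multimodal tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and van Strien asked whether the level sets of topological entropy are connected in the family of multimodal tent maps. We show that the answer is no: with $17$ turning points, infinitely many level sets are disconnected. On the other hand, if laps may shrink to points, every level set above $\log 2$ is connected, for any number of turning points.
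\end{abstract}
\maketitle

\section{Introduction}

A \emph{$b$-modal tent map} is a map $f:[0,1]\to[0,1]$ whose graph is a polygon with vertices $(c_i,v_i)$, where
\[
0=c_0<c_1<\dots<c_{b+1}=1,\qquad v_0,v_{b+1}\in\{0,1\},
\]
and the differences $v_i-v_{i-1}$ alternate in sign. The intervals $I_i=[c_{i-1},c_i]$ are the \emph{pieces} of $f$, and the numbers $\sigma_i=|v_i-v_{i-1}|/|I_i|$ are its \emph{slopes}. The slopes need not be equal.

Fix the sign of $v_1-v_0$, and denote the family of these maps by $\cT^b$. Denote by $\cP^b$ the larger family in which a piece may be \emph{degenerate}, that is, $(c_{i-1},v_{i-1})=(c_i,v_i)$. With the vertices as coordinates, both families are convex subsets of $\mathbb R^{2b}$. We are interested in their \emph{isentropes}, the level sets of the topological entropy $h$.

\subsection{Monotonicity of entropy}

Following Milnor, one calls a family monotone if its isentropes are connected. His conjecture that real polynomials with real critical points form monotone families was proved by Milnor and Tresser \cite{MTr} for cubics and by Bruin and van Strien \cite{BS2} in general; see also Kozlovski \cite{K}. These proofs use piecewise linear models which have a single slope apart from plateaus.

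Less is known when the slopes differ. Misiurewicz and Visinescu \cite{MV} proved monotonicity for $b=1$, and Nakamura and Oka \cite{NO} studied symmetric bimodal maps. For general $b$, Galeeva, Martens and Tresser \cite{GMT} showed that conjugacy classes of eventually expanding maps have positive codimension. Levin, Shen and van Strien \cite{LSS} obtained transversality results at critically finite maps. The global problem was raised in \cite[\S1.1]{BS1}.

\medskip
\noindent\textbf{Question} (Bruin and van Strien). \emph{Are the isentropes of $\cT^b$ connected?}
\medskip

We use three standard facts about a continuous piecewise monotone interval map $f$; see \cite{MS,MTh,ALM}.
\begin{enumerate}
\item[(F1)] $h(f)=\lim\frac1n\log\lap(f^n)=\max\{0,\lim\frac1n\log\operatorname{Var}f^n\}$. In particular, a map of constant slope $s$ has entropy $\max\{0,\log s\}$.
\item[(F2)] Entropy is lower semicontinuous in the uniform topology.
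\item[(F3)] If $h(f)>0$, there is a non-atomic probability measure $\mu$ such that $\mu(fE)=e^{h(f)}\mu(E)$ for every interval $E$ on which $f$ is monotone.
\end{enumerate}

\subsection{Main result and ideas of proof}

\ \medskip

\noindent\textbf{Main Theorem.} {\it
\begin{enumerate}
\item Let the first piece be increasing. There are arbitrarily small $h_0>0$ for which the isentrope $\{h=h_0\}$ is disconnected, both in $\cT^{17}$ and in $\cP^{17}$.
\item For every $b$, the isentrope $\{h=h_0\}$ of $\cP^b$ is connected if $h_0=0$ or $h_0>\log2$.
\end{enumerate}}
\medskip

A map of constant slope is determined by its values $v_i$, and its slope $\sum|v_i-v_{i-1}|$ is a linear function of them. So the constant slope maps with slope in a given interval form a connected set. Every slope in $(1,b+1)$ occurs in $\cT^b$. The Main Theorem therefore follows from the next statement.

\medskip
\noindent\textbf{Main Theorem$'$.} {\it
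\begin{enumerate}
\item Let the first piece be increasing. For arbitrarily small $h_0>0$ there is a set $\cU\subset\cT^{17}$, open in $\cP^{17}$, which contains a map of entropy $h_0$ and no map of constant slope, and whose boundary in $\cP^{17}$ contains no map of entropy $h_0$.
\item Every $f\in\cP^b$ is joined to a map of constant slope by a continuum in $\cP^b$ on which $h\le h(f)$. If $h(f)>\log 2$, the continuum can be chosen in the isentrope of $f$.
\end{enumerate}}

\begin{remark}\rm
\begin{enumerate}
\item By Main Theorem$'$(2), every sublevel set $\{h\le h_0\}$ of $\cP^b$ is connected. This is compatible with part (1) because entropy can jump in these families (cf.\ \cite{Mi}). One can leave $\cU$ without raising the entropy, but only through a jump down.
\item The positive statements are proved for $\cP^b$ only. We do not claim that $17$ or $\log2$ is optimal, and we do not treat local connectedness, which is also asked about in \cite{BS1}.
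\end{enumerate}
\end{remark}

Part (2) rests on the fact that, above $\log2$, returns to a single piece carry all the entropy. We change the other slopes and use the slope of this piece to keep it from collapsing.

For part (1) we use renormalizable maps in which each turning point lies in its own periodic interval, so that no such piece is available. The lengths of these intervals give an identity for the slopes, and the gaps between them give inequalities. Martens and Tresser \cite{MaT} and, for Lorenz maps, Cui and Ding \cite{CD} compare slope conditions of these two kinds in order to exclude renormalizations. Here the comparison isolates one. There are three steps.

\emph{Step 1:} A long sequence of period doublings forces the slopes close to a two-parameter family.

\emph{Step 2:} Inside that family, a period tripling and one of the doublings confine the slopes to a tiny neighborhood of a single vector. There the renormalized map is nearly a full horseshoe.

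\emph{Step 3:} Near the full horseshoe, entropy has a well as a function of the critical values.

Section 2 contains the deformations to constant slope. Section 3 describes renormalizable tent maps and carries out Step 3, and Section 4 carries out Steps 1 and 2. Main Theorem$'$ is proved in Section 5. We write $\rad M$ for the spectral radius of a matrix $M$.

\section{Deformation to constant slope}

Let $f\in\cP^b$. In this section we discard the degenerate pieces of $f$ and call the remaining ones $I_1,\dots,I_N$. Their endpoints $c_0,\dots,c_N$ are the \emph{break points}. Adjacent pieces may now have the same orientation. The maps that we construct have $N$ pieces, possibly degenerate, with the same orientations and boundary values as $f$. They become elements of $\cP^b$ when some vertices are repeated. The maps with slopes in a compact subset of $(0,\infty)$ form a compact set, on which convergence of vertices implies uniform convergence.

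\subsection{Dominant pieces and reductions}

An \emph{$n$-cylinder} is a nondegenerate interval of the form $\bigcap_{k<n}f^{-k}I_{i_k}$. The number of $n$-cylinders lies between $\lap(f^n)$ and $(N+1)\sum_{k<n}\lap(f^k)$, so its exponential growth rate is $h(f)$.

A \emph{return branch} of length $n$ of a piece $A$ is an interval $Z\subset A$, contained in an $n$-cylinder, with $f^n(Z)=A$. Let $R_n$ be the number of such branches, and put $h(f,A)=\sup_n\frac1n\log R_n$. Since $R_n^m\le R_{nm}\le\lap(f^{nm})$, we have $h(f,A)\le h(f)$. We call $A$ \emph{dominant} if equality holds.

\begin{lemma}\label{dominant}
If $h(f)>\log2$, then $f$ has a dominant piece.
\end{lemma}

\begin{proof}
Let $i_0\dots i_{n-1}$ be the word of a cylinder. Put $K_0=[0,1]$ and $K_{k+1}=f(K_k\cap I_{i_k})$. Call the time $k$ \emph{full} if $I_{i_k}\subset K_k$. At a time which is not full, $I_{i_k}$ overlaps $K_k$ without lying in it, so the earlier symbols leave at most two choices for $i_k$. If $k<l$ are full and $i_k=i_l=i$, then the cylinder of $i_k\dots i_{l-1}$ contains a return branch of $I_i$.

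Let $k_1=0$, and let $l_1$ be the last full time with the symbol $i_{k_1}$. Let $k_2$ be the next full time, let $l_2$ be the last full time with the symbol $i_{k_2}$, and so on. The symbols $i_{k_r}$ are distinct, so there are only polynomially many choices for the list of triples $(k_r,l_r,i_{k_r})$. Given this list, there are at most $\max\{2,e^H\}^n$ words, where $H=\max_Ah(f,A)$. Hence $h(f)\le\max\{\log2,H\}$.
\end{proof}

Let $X$ be the smallest set which contains the break points and is invariant under $f$ and $f^{-1}$. It is countable. We say that $g$ is a \emph{reduction} of $f$ if there is a nondecreasing map $\chi:X\to[0,1]$ which sends each $c_i$ to the corresponding break point of $g$ and satisfies $g\circ\chi=\chi\circ f$.

\begin{lemma}\label{reduction}
If $g$ is a reduction of $f$, then $h(g)\le h(f)$. If a piece $A$ is nondegenerate in $g$, then $h(g,A)\ge h(f,A)$.
\end{lemma}

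\begin{proof}
Let $[x,y]$ be an $n$-cylinder of $f$. For $k<n$, the points $g^k\chi(x)$ and $g^k\chi(y)$ lie in a common piece of $g$. So $g^n$ is affine on $[\chi x,\chi y]$. These intervals cover $[0,1]$, which gives the first claim. In the same way, distinct return branches of $f$ give return branches of $g$ with disjoint interiors.
\end{proof}

\subsection{Changing the slopes}

We build reductions from Perron eigenvectors, in the spirit of the constant slope models of \cite{P,MTh} and of Ulam's discretization.

\begin{lemma}\label{continua}
\begin{enumerate}
\item Let $M_t$, $t\in[0,1]$, be a continuous family of nonnegative square matrices. The pairs $(t,\ell)$, where $\ell$ is a probability vector and $M_t\ell=(\rad M_t)\ell$, form a continuum which projects onto $[0,1]$.
\item If continua $K_m$ in a compact metric space have a common point, then the set of subsequential limits of points $x_m\in K_m$ is a continuum.
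\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set is compact because $\rad M_t$ is continuous. Its fibers over $[0,1]$ are nonempty and convex, so it is connected.

(2) Suppose the limit set is the union of two disjoint nonempty compact sets, and take disjoint neighborhoods of them. For large $m$, $K_m$ lies in the union of the neighborhoods, and hence in the one containing the common point. This is a contradiction.
\end{proof}

Recall that the eigenvalue of a strictly positive eigenvector of a nonnegative matrix is the spectral radius.

\begin{proposition}\label{change}
Let $w(t)\in(0,\infty)^N$, $t\in[0,1]$, be continuous with $w_i(0)=1/\sigma_i$. There is a continuum of triples $(t,\lambda,g)$, containing $(0,1,f)$ and a triple with $t=1$, on which
\begin{enumerate}
\item $g$ is a reduction of $f$, with slope $\lambda/w_i(t)$ on its $i$th piece if this is nondegenerate;
\item $\lambda\ge e^{h(f,A)}\min_iw_i(t)$ for every piece $A$ of $f$.
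\end{enumerate}
\end{proposition}

\begin{proof}
Take a finite set $Q\subset X$ containing the break points. It cuts $[0,1]$ into cells. For a nonnegative vector $\ell$ indexed by the cells, let $\mu_\ell$ be the measure which is uniform of mass $\ell_a$ on each cell $a$. Define a nonnegative matrix by
\[
(M_t\ell)_a=w_i(t)\,\mu_\ell(fa)\qquad\text{for } a\subset I_i .
\]
The vector of cell lengths is a positive eigenvector of $M_0$ with eigenvalue $1$. Comparing $M_t$ with $M_0$, we see that $\lambda=\rad M_t$ stays in a compact subset of $(0,\infty)$ independent of $Q$.

For $(t,\ell)$ as in Lemma \ref{continua}(1), put $\chi(x)=\mu_\ell[0,x]$, and let $g$ have the vertices $(\chi(c_i),\chi(fc_i))$. By the eigenvalue equation, $g$ has slopes $\lambda/w_i(t)$ and $g\chi=\chi f$ on $Q$.

Suppose that $Q$ contains the endpoints of $f^k(Z)$, $k\le n$, for all return branches $Z$ of $A$ of length $n$. Then for every $\ell\ge0$,
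\[
\sum_{a\subset A}(M_t^n\ell)_a\ge R_n\bigl(\min_iw_i(t)\bigr)^n\sum_{a\subset A}\ell_a .
\]
Hence $\lambda\ge R_n^{1/n}\min_iw_i(t)$.

Now let $Q$ increase to $X$, and apply Lemma \ref{continua}(2) to the continua of quadruples $(t,\lambda,g,\chi|_X)$, with $\chi|_X\in[0,1]^X$. All of them contain $(0,1,f,\mathrm{id})$ and project onto $[0,1]$. The relations above pass to the limit.
\end{proof}

\subsection{First entry decomposition}

\begin{proposition}\label{entry}
Suppose that the piece $A=I_j$ has a return branch, and let $s\ge\max_i\sigma_i$. There is a continuum of reductions of $f$, in all of which $A$ is nondegenerate, which contains $f$ and a map with slope $s$ outside $A$.
\end{proposition}

\begin{proof}
For a word $e=i_0\dots i_{n-1}$, $n\ge0$, without the letter $j$, put
\[
Z_e=\{x: f^k(x)\in I_{i_k}\text{ for }k<n,\ f^n(x)\in A\}.
\]
We keep only the words for which this interval is nondegenerate. The $Z_e$ have disjoint interiors, and the empty word gives $A$.

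If an endpoint of $f^n(Z_e)$ lies in the interior of $A$, it is the first point in the interior of $A$ on the orbit of some break point. So there are only finitely many intervals $f^n(Z_e)$, and their lengths are at least some $\delta>0$. Since $\sum|Z_e|\le1$,
\begin{equation}\label{kraft}
\sum_e(\sigma_{i_0}\cdots\sigma_{i_{n-1}})^{-1}\le1/\delta .
\end{equation}

For $t\in[0,\frac12]$, put $\kappa(t)=1-2t$ and $w_i(t)=1/\sigma_i$, $i\ne j$. For $t\in[\frac12,1]$, put $\kappa(t)=0$ and let $w_i(t)$ decrease linearly to $1/s$. Take $Q$ as before, and let $\nu$ be a measure on $A$ which is uniform of mass $\ell_a$ on each cell $a\subset A$. Extend it to a measure $\mu$ on $[0,1]$ by
\[
\mu(E)=w_{i_0}(t)\cdots w_{i_{n-1}}(t)\,\nu(f^nE)\qquad\text{for }E\subset Z_e,
\]
and by $\kappa(t)\nu(A)/|A|$ times Lebesgue measure outside $\bigcup Z_e$. Then $\mu(E)=w_i(t)\mu(fE)$ for $E\subset I_i$, $i\ne j$. By \eqref{kraft}, the total mass of $\mu$ is at most $C\nu(A)$, where $C=1/\delta+1/|A|$, and $\mu$ depends continuously on $(t,\ell)$.

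Define $(M_t\ell)_a=\mu(fa)$. If $t=0$ and $\nu$ is Lebesgue measure, so is $\mu$. Thus the cell lengths form a positive eigenvector of $M_0$.

Let $(t,\ell)$ be as in Lemma \ref{continua}(1), with eigenvalue $r$. Then $r=\mu(fA)\le C$. Fix a return branch $Z$, of length $k$, and suppose that $Q$ contains the endpoints of $Z,\dots,f^k(Z)$. Then
\[
1=\mu(f^kZ)\le r\max\{C,s\}^{k-1},
\]
so $r$ is also bounded below, independently of $Q$.

Put $\chi(x)=\mu[0,x]/\mu[0,1]$ and define $g$ as before. It has slope $r$ on $\chi(A)$ and slopes $1/w_i(t)$ elsewhere. Moreover $g\chi=\chi f$ on $Q$, and $|\chi(A)|\ge1/C$. We pass to the limit as in Proposition \ref{change}.
\end{proof}

\section{Renormalizable tent maps}

From now on the first piece is increasing and $b=17$, so $f(0)=f(1)=0$.

\subsection{Patterns and cycles of intervals}

A \emph{pattern} is a cyclic permutation $\pi$ of $\{1,\dots,n\}$. We put $\pi(0)=\pi(n+1)=0$ and interpolate linearly; this defines the turning points and pieces of $\pi$. The intervals $[a,a+1]$, $0\le a\le n$, are its \emph{gaps}. The \emph{gap graph} has an arrow from one gap to another if the image of the first covers the second.

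Let $\sigma$ assign a positive slope to each piece. Denote by $B(\sigma)$ the matrix of the gap graph in which an arrow leaving the $i$th piece has weight $1/\sigma_i$. Put $h(\pi)=\log\rad B(1,\dots,1)$ and $\Phi(\sigma)=\prod_{a=1}^n\Phi_a$, where
\[
\Phi_a=\begin{cases}1/\sigma_i&\text{if $a$ is interior to the $i$th piece},\\
1/\sigma_i+1/\sigma_{i+1}&\text{if $a$ separates the pieces $i$ and $i+1$}.\end{cases}
\]
Call $\pi$ \emph{branching} if from every gap there is a path to a gap which covers at least two gaps.

Every point $a\in\{1,\dots,n\}$ gets a \emph{marked side}. It is the left side if $a$ is the image of a local maximum, and the right side if $a$ is the image of a local minimum. If $a$ is not a turning point, $\pi$ carries the marked side of $a$ to that of $\pi(a)$.

\begin{definition}\rm
Let $\pi$ have $17$ turning points. A map $f\in\cT^{17}$ is \emph{$\pi$-renormalizable} if there are disjoint nondegenerate closed intervals $J_1<\dots<J_n$ in $(0,1)$ with
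\[
f(J_a)\subset J_{\pi(a)},\qquad f(\partial J_a)\subset\partial J_{\pi(a)},
\]
such that each turning point of $f$ is interior to the $J_a$ indexed by the corresponding turning point of $\pi$.
\end{definition}

Number the turning points by $j\in\mathbb Z/17$ in the order in which the cycle visits them. Rescale their intervals to $[0,1]$, sending the marked endpoint to $0$. The passage from the $j$th of these intervals to the next is
\begin{equation}\label{chain}
T_j(x)=\theta_j\min\Bigl\{\frac{x}{p_j},\ \frac{1-x}{1-p_j}\Bigr\},\qquad 0<\theta_j\le1 .
\end{equation}
Here $p_j/(1-p_j)$ is the slope of $f$ on the unmarked side of the turning point divided by the slope on the marked side. We call the $\theta_j$ the \emph{heights} and $T=T_{17}\circ\dots\circ T_1$ the \emph{renormalization} of $f$.

\begin{proposition}\label{renorm}
Let $\pi$ be a branching pattern with $17$ turning points.
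\begin{enumerate}
\item A $\pi$-renormalizable map with slopes $\sigma$ and heights $\theta$ exists if and only if
\begin{equation}\label{conditions}
\Phi(\sigma)\,\theta_1\cdots\theta_{17}=1\qquad\text{and}\qquad\rad B(\sigma)<1 .
\end{equation}
It is unique and depends continuously on $(\sigma,\theta)$.
\item If $h(T)\ge n\,h(\pi)$, then $h(f)=h(T)/n$.
\item Suppose that $\pi$-renormalizable maps converge to $f\in\cP^{17}$, and that their data $(\sigma,\theta)$ converge in $(0,\infty)^{18}\times(0,1]^{17}$. Then either $f$ is $\pi$-renormalizable with the limit data, or $h(f)\le h(\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $|J_a|=\Phi_a|J_{\pi(a)}|$ if $a$ is not a turning point, and $|J_a|=\Phi_a\theta_j|J_{\pi(a)}|$ at the $j$th turning point. These equations have a positive solution, unique up to scale, exactly when $\Phi\prod\theta_j=1$.

Put $J_0=\{0\}$ and $J_{n+1}=\{1\}$. The interval between $J_a$ and $J_{a+1}$ is mapped affinely onto the interval between $J_{\pi(a)}$ and $J_{\pi(a+1)}$. So the vector $\ell$ of lengths of these complementary intervals satisfies
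\begin{equation}\label{gaps}
\ell=B(\sigma)\ell+z .
\end{equation}
Here $z_a$ is the total length of the $J_{a'}$ with $a'$ strictly between $\pi(a)$ and $\pi(a+1)$, divided by the slope. Since $\pi$ is branching, $\sum_{k\le n}B^kz$ is strictly positive. Hence every nonnegative solution of \eqref{gaps} is positive and satisfies $B^{n+1}\ell<\ell$, which forces $\rad B<1$. Conversely, if $\rad B<1$, then $\ell=(1-B)^{-1}z$ is the unique solution. Laying the intervals end to end and normalizing the total length defines $f$.

(2) An itinerary consists of a path in the gap graph followed by an itinerary inside $\bigcup J_a$. By (F1), $h(T)/n\le h(f)\le\max\{h(\pi),h(T)/n\}$.

(3) Along a subsequence the $J_a$ converge, and the ratios of their lengths are bounded. If the limits are nondegenerate, \eqref{gaps} shows that they are disjoint and lie in $(0,1)$. Then $f$ is $\pi$-renormalizable. Otherwise the limits are points, $f$ moves them according to $\pi$, and $f$ is affine between them. Then $\lap(f^k)$ is at most the number of paths of length $k$ in the gap graph.
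\end{proof}

\subsection{A well of entropy}

Fix $p^*\in(0,1)^{17}$ with all $p_j^*\ne\frac12$, and put $P=\prod_jp_j^*$.

\begin{proposition}\label{well}
There are a compact box $Y\subset(0,\infty)^{17}$, an interior point $y^0$ of $Y$, and $\eta>0$ with the following property. Let $C>0$ and let $m$ be large enough. Let $T^0$ and $T$ be compositions of maps \eqref{chain} with heights $1-P^my^0_j$ and $1-P^my_j$, each with a vector $p$ satisfying $|p-p^*|\le CP^m$. If
\[
y\in\partial Y\qquad\text{and}\qquad\sum_jy_j\le\sum_jy^0_j+\eta,
\]
then $h(T)>h(T^0)$. Moreover, $h(T^0)\to17\log2$ as $m\to\infty$.
\end{proposition}

\begin{proof}
We first find the asymptotics of $h(T)$; they are analogous to small hole formulas for escape rates \cite{KL}. Consider the sequence $T_j,T_{j+1},\dots$ with $p=p^*$ and all heights $1$. Let $\mu_j^*$ be the measure which gives mass $2^{-k}$ to each lap of the composition of its first $k$ maps. Put
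\[
\kappa_j=\frac{p^*_{j+1}}{1-p^*_{j+1}},\qquad \psi_j(y)=\mu^*_{j+1}[0,\kappa_jy].
\]
Fix $\bar y>0$ with $\kappa_j\bar y<1$ for all $j$. We claim that, uniformly for $y\in[0,\bar y]^{17}$ and $|p-p^*|\le CP^m$,
\begin{equation}\label{asym}
2^{17m}\bigl(17\log2-h(T)\bigr)\longrightarrow\sum_j\psi_j(y_j).
\end{equation}

By (F2), $h(T)\to17\log2$. Take the measure of (F3) for $T$, and pull it back through $T_{17},\dots,T_1$, normalizing at each step. We obtain non-atomic probability measures $\mu_j$, $j\in\mathbb Z/17$, such that
\[
\mu_{j+1}(T_jE)=2\theta'_j\,\mu_j(E),\qquad \theta_j'=\mu_{j+1}[0,\theta_j],\qquad\prod_j2\theta'_j=e^{h(T)},
\]
whenever $T_j$ is monotone on $E$. In particular $\theta'_j\to1$.

For fixed $k$ and large $m$, the composition of $k$ consecutive maps has $2^k$ laps. Each has $\mu_j$-measure at most $2^{-k}+o(1)$, and hence $2^{-k}+o(1)$. These laps converge to those of the limit system, whose lengths tend to $0$ with $k$. So the distribution function of $\mu_j$ converges uniformly to that of $\mu_j^*$.

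Apply $17m$ maps, starting with $T_{j+1}$, to the interval $[\theta_j,1]$. The first step uses the right branch and all later steps use the left branch. The final image is $[0,t_j]$, where
\[
t_j=P^my_j\,\frac{p_{j+1}}{1-p_{j+1}}\prod_i\Bigl(\frac{\theta_i}{p_i}\Bigr)^m=\kappa_jy_j+o(1).
\]
No folding occurs on the way, because the lengths increase and $t_j$ stays away from $1$. Thus $1-\theta'_j=e^{-mh(T)}\mu_{j+1}[0,t_j]$. It follows that $17\log2-h(T)=-\sum\log\theta'_j$ is exponentially small in $m$. Hence $e^{-mh(T)}\sim2^{-17m}$, and \eqref{asym} follows.

Since all $p^*_i\ne\frac12$, every interval contains laps on which the ratio of $\mu^*_{j+1}$ to length is arbitrarily large, and laps on which it is arbitrarily small. So the continuous function $\psi_j(y)-y$ increases across some subinterval of $(0,\bar y)$ and decreases across another one further to the right. Let $Y_j$ be the convex hull of these two subintervals. The maximum of $\psi_j(y)-y$ on $Y_j$ is attained at an interior point $y_j^0$, and it is strictly larger than the values at both ends.

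Put $Y=\prod Y_j$, and let $2\eta$ be the least of these margins. For $y$ as in the statement,
\[
\sum_j\psi_j(y_j)\le\sum_j\psi_j(y_j^0)-2\eta+\sum_j(y_j-y_j^0)\le\sum_j\psi_j(y_j^0)-\eta .
\]
Now apply \eqref{asym}.
\end{proof}

\section{Trapping the slopes}

Let $\tau=(1+\sqrt5)/2$, and let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$. This number also satisfies $\rho^5=\rho^4+1$, so
\begin{equation}\label{plastic}
1+\rho^{-1}=\rho^2,\qquad1+\rho^{-4}=\rho .
\end{equation}
In this section we prove the following statement. The vector $p$ in it is the one determined by $\pi_L$ and $\sigma$ as in \eqref{chain}.

\begin{theorem}\label{trap}
There are $\gamma>0$, a vector $p^*\in\{\rho^{-1},\rho^{-2},\rho^{-3},\rho^{-5}\}^{17}$, and an infinite arithmetic progression of integers $L$ with the following property. For each $L$ there are a branching pattern $\pi_L$, with $17$ turning points and period $n=96\cdot2^L$, and an open set $U_L$ with compact closure in $(0,\infty)^{18}$. The set $U_L$ contains no constant vector, and as $L\to\infty$:
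\begin{enumerate}
\item $n\,h(\pi_L)=24\log\tau$, which is less than $17\log2$.
\item If $\sigma\in\overline{U_L}$, $\rad B(\sigma)<1$ and $\Phi(\sigma)\ge1$, then
\[
\sigma\in U_L,\qquad p=p^*+O(2^{-L}),\qquad\Phi(\sigma)\le1+(\gamma+o(1))2^{-L}.
\]
\item If $0<\gamma'<\gamma$, then $\Phi$ takes every value in $[1,1+\gamma'2^{-L}]$ on the set of $\sigma\in U_L$ with $\rad B(\sigma)<1$.
\end{enumerate}
\end{theorem}

\subsection{Extensions of patterns}

We use extensions of patterns in the sense of \cite{ALM}. Replace each point $a$ of a pattern $\pi$ by a block of $k$ consecutive points, where $k=2$ or $3$. Number the block $1,\dots,k$, starting from the marked side of $a$. Map it onto the block of $\pi(a)$ by one of these rules:
\[
\text{(I) } i\mapsto i;\qquad\text{(II) }k=2,\ 1\leftrightarrow2;\qquad\text{(III) }k=3,\ 1\mapsto2\mapsto3\mapsto1 .
\]
Unless stated otherwise, we use rule (I) when $a$ is not a turning point. If $a$ is a turning point, the new turning point is the element sent to $k$. So the pieces are unchanged. The result is a pattern if the rules compose to a $k$-cycle, and we call it a \emph{doubling} or a \emph{tripling}.

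The old gaps keep their arrows among themselves, and the new gaps, inside the blocks, lead only to new gaps. Hence the new value of $\rad B$ is the larger of the old value and the spectral radius on the new gaps.

In a doubling, the new gaps form a single loop. Each turning point has a \emph{twin} in its block, which lies on the old marked side under rule (I) and on the other side under rule (II). In the doubled pattern, the marked side of every point faces its twin. Therefore:
\begin{equation}\label{parity}
\parbox{0.8\textwidth}{a doubled pattern can be doubled again with any choice of sides for the twins which differs from the previous choice at an odd number of turning points.}
\end{equation}

\subsection{The patterns $\pi_L$}

Start from the unimodal pattern of period $1$ and double it four times. The twin of the turning point lies successively on the right, left, right and left. The numbers of points to the left and to the right of the turning point are successively $(0,1)$, $(1,2)$, $(2,5)$ and $(5,10)$.

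Double a fifth time, using rule (II) at the turning point, whose twin is then on the right, and also at eight other points. In each of these eight blocks both points become turning points, with a new piece between them. We call such a block a \emph{zigzag}. The result is a pattern $\pi_0$ of period $32$ with $17$ turning points.

Give the two turning points of one zigzag the \emph{type} $\xi_j^*=4$, and the other fifteen turning points the type $\xi^*_j=1$. Call one side of each turning point \emph{steep} and the other \emph{gentle}, as follows. At the original turning point the left side is steep. In three zigzags of type $1$ the sides facing the new piece are steep. In the other five zigzags they are gentle.

For a slope vector $\sigma$, let $\xi_j$ be $\log_\rho$ of the slope on the steep side of $j$ divided by the slope on the gentle side. We identify a set $E$ of turning points with the choice of the steep side on $E$ and the gentle side elsewhere, and write $\xi(E)=\sum_{j\in E}\xi_j$. Let $\Lambda_\pi(E)$ be $\log_\rho$ of the product of the slopes along the cycle $\pi$, with the sides $E$ used at the turning points. Then $\Lambda_\pi(E)=\Lambda_\pi(\emptyset)+\xi(E)$.

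Suppose that $\pi'$ is the doubling of $\pi$ with twins on the sides $E$. Then the new loop has weight $\rho^{-\alpha}$, where $\alpha=\Lambda_\pi(E)$, and
\begin{equation}\label{double}
\Lambda_{\pi'}=\Lambda_\pi+\alpha .
\end{equation}
In $\pi_0$ the twins lie on the sides $E_*$, where $E_*$ consists of six points of type $1$.

\begin{lemma}\label{base}
If $\xi=\xi^*$ and $\Lambda_{\pi_0}(E_*)=2$, then $\rad B(\sigma)<1$ for the pattern $\pi_0$.
\end{lemma}

\begin{proof}
Outside the zigzags, the slopes are $\rho^{t+1}$ to the left of the original turning point and $\rho^t$ to the right, for some $t$. Along the loop of the fifth doubling, $\log_\rho$ of the product of the slopes is
\[
5(t+1)+11t+(3-4-4)=16t .
\]
This is half of $\Lambda_{\pi_0}(E_*)$, so $t=1/16$, and the loop has weight less than $1$. The other cyclic components of the gap graph are the loop at the first gap and the loops of the first four doublings. They lie outside the zigzags, where all slopes exceed $1$.
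\end{proof}

Fix a periodic sequence $(F_i)_{i\in\mathbb Z}$ of even period $q$. Its even terms run through the two singletons of type $4$. Its odd terms run through all four-element sets of type $1$. Thus $\xi^*(F_i)=4$ for every $i$.

Let $L>q+3$ be a multiple of $q$, and define $E_1,\dots,E_L$ as follows:
\begin{itemize}
\item $E_1=\emptyset$;
\item $E_2$ consists of one point of type $4$ and four points of type $1$;
\item $E_3$ consists of two points of type $1$;
\item $E_i=F_i$ for $4\le i\le L$.
\end{itemize}
The cardinalities of $E_*,E_L,E_{L-1},\dots,E_1$ alternate in parity. By \eqref{parity}, we can double $\pi_0$ with the sides $E_L$, then with $E_{L-1}$, and so on down to $E_1$. Call the result $\hat\pi$. All its turning points are marked on the gentle side.

Finally, fix eight turning points of type $1$ and call them \emph{middle}. Let $\pi_L$ be the tripling of $\hat\pi$ with rule (III) at the middle points and rule (I) elsewhere. It is a pattern because $3\nmid8$.

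The cyclic order of the turning points and their marked sides, after an extension, are determined by the same data before it and by the choices made. There are finitely many such data, and our choices are periodic. So we may restrict $L$ to an infinite arithmetic progression on which these data are constant for $\hat\pi$ and for $\pi_L$.

\subsection{Technical lemmas}

Put $\omega=\Lambda_{\hat\pi}(\emptyset)$. Then $u=(\omega,\xi)$ is a system of linear coordinates for $\log\sigma$. We work near $u^*=(8,\xi^*)$. At $u^*$ each $p_j$ equals $1/(1+\rho^{\pm\xi_j^*})$, and this defines $p^*$. By \eqref{plastic}, its entries are as stated in Theorem \ref{trap}.

\emph{The doublings.} Let $\rho^{-\alpha_i}$ be the weight of the loop created with the sides $E_i$. By \eqref{double},
\[
\omega+\xi(E_i)=\alpha_1+\dots+\alpha_{i-1}+2\alpha_i .
\]
So $\alpha_i$ is a linear function of $u$, independent of $L$. At $u^*$ we get $(\alpha_1,\dots,\alpha_4)=(4,6,0,1)$. For $i\ge5$,
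\[
2\alpha_i-\alpha_{i-1}=\xi(F_i)-\xi(F_{i-1}).
\]
Let $(\bar\alpha_i)_{i\in\mathbb Z}$ be the unique $q$-periodic solution of this recurrence. Each $\bar\alpha_i$ is linear in $\xi$ and vanishes at $\xi^*$, and the sum over a period is identically zero. With $\zeta=\alpha_4-\bar\alpha_4$, we have
\begin{equation}\label{alpha}
\alpha_i=\bar\alpha_i+2^{4-i}\zeta\quad(4\le i\le L),\qquad\zeta(u^*)=1 .
\end{equation}

\emph{The tripling.} At a middle point, the gap $12$ of the block is on the gentle side and covers the next gap $23$. The gap $23$ is on the steep side and covers both of the next gaps. At all other points each gap covers the one with the same name, and at the other turning points both gaps are on the gentle side. So one circuit of $\hat\pi$ acts on the two gaps of a block by
\begin{equation}\label{matrix}
M(u)=\rho^{-\omega}\prod_{j\text{ middle}}\begin{pmatrix}0&1\\ \rho^{-\xi_j}&\rho^{-\xi_j}\end{pmatrix},
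\end{equation}
with the factors in cyclic order. This matrix is positive, so $\beta=-\log_\rho\rad M$ is a smooth function of $u$. Counting the points of $\pi_L$ in each piece gives
\begin{equation}\label{Phi}
\Phi=\rho^{-3\omega}\prod_{j\text{ middle}}\rho^{-\xi_j}\prod_{j=1}^{17}(1+\rho^{-\xi_j}).
\end{equation}
At $u^*$, each factor of the product in \eqref{matrix} has spectral radius $\rho$, so $\beta(u^*)=0$. By \eqref{plastic},
\[
\log_\rho\Phi(u^*)=-24-8+15\cdot2+2\cdot1=0 .
\]

In summary, $\rad B<1$ holds for $\pi_L$ if and only if it holds for $\pi_0$ and
\begin{equation}\label{feasible}
\alpha_1,\dots,\alpha_L>0,\qquad\beta>0 .
\end{equation}
Below, $d\beta$ and $d\Phi$ denote the differentials at $u^*$.

\begin{lemma}\label{cone}
If $\alpha_3(v)$, $d\beta(v)$, $d\Phi(v)$ and all the $\bar\alpha_i(v)$ are nonnegative, then $v=0$.
\end{lemma}

\begin{proof}
Write $v=(\dot\omega,\dot\xi)$. The $\bar\alpha_i(v)$ sum to zero over a period, so they all vanish. By the recurrence, $\dot\xi(F_i)$ does not depend on $i$. By the choice of the $F_i$, this means that $\dot\xi=s\xi^*$ for some real $s$. Then $\alpha_3(v)=(\dot\omega-8s)/8$, so
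\begin{equation}\label{one}
\dot\omega\ge8s .
\end{equation}
When all middle points have $\xi_j=x$, we have $\rad M=\rho^{-\omega}\lambda^8$, where $\lambda^2=\rho^{-x}(\lambda+1)$. At $x=1$ we have $\lambda=\rho$ and $\lambda/(\lambda+1)=\rho^{-2}$. Hence
\begin{equation}\label{two}
0\le d\beta(v)=\dot\omega+k_1s,\qquad k_1=\frac{8}{2-\rho^{-2}}=5.59\ldots
\end{equation}
By \eqref{Phi} and \eqref{plastic},
\begin{equation}\label{three}
0\ge-\frac{d\Phi(v)}{3\log\rho}=\dot\omega+k_2s,\qquad k_2=\frac{8+15\rho^{-3}+8\rho^{-5}}{3}=5.47\ldots
\end{equation}
Since $k_1>k_2$, \eqref{two} and \eqref{three} give $s\ge0$. On the other hand, \eqref{one} and \eqref{three} give $s\le0$. So $s=0$, and then $\dot\omega=0$.
\end{proof}

Consider the polyhedron
\[
V=\{v:\ \alpha_3(v)\ge0,\ \ d\beta(v)\ge0,\ \ \bar\alpha_{-r}(v)\ge-2^{4+r}\text{ for }0\le r<q\},
\]
and put $\gamma=\sup_Vd\Phi$.

\begin{lemma}\label{gamma}
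We have $0<\gamma<\infty$. The points satisfying all the defining inequalities strictly are dense in $V$.
\end{lemma}

\begin{proof}
By Lemma \ref{cone}, the set $V\cap\{d\Phi\ge0\}$ is bounded, so $\gamma<\infty$. Nine turning points are not middle, so one of them, say $j$, lies outside $E_2\cup E_3$. A small negative multiple of the $\xi_j$-direction belongs to $V$, and $d\Phi$ is positive on it. Thus $\gamma>0$. The $\omega$-direction satisfies all the inequalities strictly, and density follows by convexity.
\end{proof}

\subsection{Proof of Theorem \ref{trap}}

From any gap of the tripling we reach a gap $23$ at a middle point, which covers two gaps. Suppose that some other gap has no path to a gap covering two gaps. Then it leads into a loop in which each gap is mapped onto the next. The endpoints of this loop form an invariant set, so they include the whole cycle, and in particular the central point of a block. Then the loop contains a gap of the tripling, which is impossible. So $\pi_L$ is branching.

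When all slopes are $1$, the loops have weight $1$ and $\rad M=\tau^8$. Since $\hat\pi$ has period $n/3$, we get $n\,h(\pi_L)=24\log\tau$. Also $\tau^{24}<103683<2^{17}$. This proves (1).

By Lemma \ref{cone} and compactness of the unit sphere, there are $\kappa>0$ and an open ball $U$ about $u^*$ with the following property. For every $u\in\overline U$, one of the numbers
\[
\alpha_3(u),\qquad\beta(u),\qquad\Phi(u)-1,\qquad\bar\alpha_i(u)\ \ (i\in\mathbb Z)
\]
is at most $-\kappa|u-u^*|$. We take $U$ so small that $\alpha_1,\alpha_2,\xi_j>0$ and $0<\zeta<2$ on $\overline U$. Let $U_L$ be the corresponding set of slope vectors, and put $\epsilon=2^{-L}$. By \eqref{alpha},
\begin{equation}\label{last}
\alpha_{L-r}=\bar\alpha_{-r}+2^{4+r}\epsilon\,\zeta\qquad(0\le r\le L-4).
\end{equation}

Let $\sigma$ be as in (2). By \eqref{feasible} and \eqref{last}, $\bar\alpha_i(u)\ge-2^{4+q}\epsilon$ for all $i$. Since $\alpha_3$, $\beta$ and $\Phi-1$ are nonnegative at $u$, we get $\kappa|u-u^*|\le2^{4+q}\epsilon$. So $u\in U$ for large $L$, and $p=p^*+O(\epsilon)$. Moreover, every limit point of $(u-u^*)/\epsilon$ as $L\to\infty$ lies in $V$. Hence $\Phi\le1+(\gamma+o(1))\epsilon$. This proves (2).

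For (3), use Lemma \ref{gamma} to choose $v$ with $d\Phi(v)>\gamma'$ which satisfies the inequalities of $V$ strictly. Put $u=u^*+\epsilon v$. For large $L$ we have $\Phi(u)>1+\gamma'\epsilon$ and $\alpha_1,\alpha_2,\alpha_3,\beta>0$. By \eqref{last}, $\alpha_{L-r}>0$ for $r<q$, and by periodicity the same holds for all $r\le L-4$. Furthermore $\xi\to\xi^*$, and
\[
\Lambda_{\pi_0}(E_*)=\alpha_L+\xi(E_*)-\xi(E_L)\longrightarrow0+6-4=2 .
\]
So the slopes converge to the vector of Lemma \ref{base}, and $\rad B<1$ holds for $\pi_0$ when $L$ is large. It therefore holds for $\pi_L$.

Increasing $\omega$ multiplies all slopes by a common factor greater than $1$, and so preserves $\rad B<1$. By \eqref{Phi}, an increase of size $O(\epsilon)$ brings $\Phi$ down to any prescribed value in $[1,1+\gamma'\epsilon]$. This proves (3). \qed

\section{Proof of Main Theorem$'$}

\textbf{Step 1: the set $\cU$.} Take $p^*$ and $\gamma$ from Theorem \ref{trap}, and then $P$, $Y$, $y^0$ and $\eta$ from Proposition \ref{well}. Put $\Sigma=\sum_jy_j^0$. The number $P$ is a negative power of the algebraic unit $\rho$, so $\log P/\log2$ is irrational. We can therefore let $m\to\infty$ and $L\to\infty$, with $L$ in its progression, in such a way that
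\begin{equation}\label{tune}
\gamma\,2^{-L}/P^m\longrightarrow\Sigma+\eta/2 .
\end{equation}
Let $\cU$ be the set of $\pi_L$-renormalizable maps with slopes in $U_L$ and heights $\theta_j=1-P^my_j$, where $y$ is in the interior of $Y$. It contains no map of constant slope.

The corresponding solutions $(\sigma,\theta)$ of \eqref{conditions} form a manifold of dimension $18+17-1=34$. They are mapped continuously into $\cT^{17}\subset\mathbb R^{34}$, and this map is injective. Indeed, the marked endpoints of the $J_a$ form a periodic orbit with a prescribed itinerary and with multiplier $\prod\theta_j/p_j>1$. So $f$ determines these endpoints, and hence the $J_a$ and $\theta$. By invariance of domain, $\cU$ is open.

\textbf{Step 2: a map in $\cU$.} We have
\[
\prod_j(1-P^my_j^0)^{-1}=1+(\Sigma+o(1))P^m .
\]
By \eqref{tune} and Theorem \ref{trap}(3), this number equals $\Phi(\sigma)$ for some $\sigma\in U_L$ with $\rad B(\sigma)<1$. Proposition \ref{renorm}(1) gives a map $f_0\in\cU$ with $y=y^0$. Let $T^0$ be its renormalization.

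By Theorem \ref{trap}(2) and \eqref{tune}, $p=p^*+O(P^m)$, so $h(T^0)\to17\log2$. By Theorem \ref{trap}(1) and Proposition \ref{renorm}(2), for large $L$,
\[
h_0:=h(f_0)=h(T^0)/n>h(\pi_L)>0 .
\]
Note that $h_0\to0$ as $L\to\infty$.

\textbf{Step 3: the boundary of $\cU$.} Let $f$ be a boundary point of $\cU$ in $\cP^{17}$. By Proposition \ref{renorm}(3), either $h(f)\le h(\pi_L)<h_0$, or $f$ is $\pi_L$-renormalizable with $\sigma\in\overline{U_L}$ and $y\in Y$.

In the second case \eqref{conditions} holds, so Theorem \ref{trap}(2) applies and gives $\sigma\in U_L$. Since $f\notin\cU$, we have $y\in\partial Y$. Moreover,
\[
1+P^m\sum_jy_j\le\frac1{\theta_1\cdots\theta_{17}}=\Phi(\sigma)\le1+(\Sigma+\eta/2+o(1))P^m .
\]
So $\sum y_j\le\Sigma+\eta$ for large $L$. By Proposition \ref{well}, the renormalization $T$ of $f$ satisfies $h(T)>h(T^0)$, and therefore $h(f)>h_0$. In both cases $h(f)\ne h_0$. This proves part (1).

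\textbf{Step 4: part (2).} Let $f\in\cP^b$. Apply Proposition \ref{change} to a path ending at $w(1)=(1,\dots,1)$. We get a continuum of reductions of $f$ which contains $f$ and a map of constant slope. By Lemma \ref{reduction}, $h\le h(f)$ on it.

Now suppose that $h_0=h(f)>\log2$. By Lemma \ref{dominant}, $f$ has a dominant piece $A=I_j$. Apply Proposition \ref{entry} with $s>\max\{e^{h_0},\sigma_1,\dots,\sigma_N\}$. By Lemma \ref{reduction}, the resulting continuum lies in the isentrope of $f$. It contains a map $f_1$ for which $A$ is dominant, with slope $s$ outside $A$ and some slope $r$ on $A$. By (F1), $\min\{r,s\}\le e^{h_0}$, so $r<s$.

Apply Proposition \ref{change} to $f_1$, keeping $w_i=1/s$ for $i\ne j$ and letting $w_j$ decrease from $1/r$ to $1/s$. Let $(t,\lambda,g)$ be a point of the continuum. Then $h(g)\le h_0$ and $\lambda s\ge e^{h_0}$. If $A$ is nondegenerate in $g$, then $h(g)\ge h_0$ by Lemma \ref{reduction}. If $A$ is degenerate, then $g$ has constant slope $\lambda s$, and again $h(g)\ge h_0$. So this continuum also lies in the isentrope, and at $t=1$ it contains a map of constant slope. The union of the two continua is the required one. \qed

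\end{document}
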